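\documentclass[12pt]{amsart}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=violet]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newenvironment{enum}{\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}
\newenvironment{enuma}{\begin{enumerate}[label=\textup{(\alph*)}]}{\end{enumerate}}

\renewcommand{\L}{\mathfrak{L}}
\newcommand{\Arr}{\mathfrak{L}^{\to}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
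\newcommand{\N}{\mathcal{N}}
\newcommand{\Esq}{\mathfrak{E}}
\newcommand{\Msq}{\mathfrak{M}}
\newcommand{\Xsq}{\mathfrak{X}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Grandis exactness without properness or orthogonality]{Grandis exactness for 2-categories without properness or orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caviglia, Janelidze and Mesiti proved that a 2-category is Grandis 2-exact precisely when it has a $(1,1)$-proper factorization system whose weak 2-fibration of quotients is biequivalent to its weak 2-opfibration of subobjects. Their theorem does not reach symmetric categorical groups, which are only weakly Grandis 2-exact. We prove that weak Grandis 2-exactness is characterized by the same biequivalence, for two classes of morphisms through which every morphism factors, with neither properness nor orthogonality assumed. Properness is automatic, and the two classes are orthogonal exactly when the 2-category is Grandis 2-exact. Moreover, the 2-ideal of null morphisms is determined by the 2-category, and each of the two notions of exactness has a redundant axiom. Examples show that neither the factorization nor the fibration hypothesis can be omitted.
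\end{abstract}

\maketitle

\section{Introduction}

Much of homological algebra depends on passing from subobjects to quotients and back by means of cokernels and kernels. Puppe exact categories retain this feature of abelian categories without additivity. Grandis exact categories retain it without a zero object, whose role is taken by an ideal of null morphisms \cite{Gra92,Gra13}. Janelidze and Weighill \cite{JW16} showed that the whole structure can be recovered from this feature: a category is Grandis exact if and only if it has a proper factorization system whose subobjects and quotients form isomorphic categories over the base.

In dimension 2, Dupont \cite{Dup08} and Nakaoka \cite{Nak08} studied exactness for categories enriched in pointed groupoids, with symmetric categorical groups as the guiding example. Caviglia, Janelidze and Mesiti \cite{CJM25} then introduced 2-ideals and Grandis 2-exact 2-categories, and extended the theorem of Janelidze and Weighill to $(1,1)$-proper factorization systems on 2-categories \cite[Theorem~3.4]{CJM25}. To include the examples of Dupont and Nakaoka, they passed to the larger class of \emph{weakly} Grandis 2-exact 2-categories. For these they constructed a biequivalence between quotients and subobjects \cite[Theorem~4.17]{CJM25}, but obtained neither the fibration property nor a converse. The later papers \cite{CJMR26,CMV26} develop homological axioms and diagram lemmas in the presence of a strong bizero object, an assumption that excludes symmetric categorical groups.

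In this paper we characterize the whole of the larger class. Our main result, Theorem~\ref{thm:main}, says that a 2-category is weakly Grandis 2-exact if and only if it has classes $\E$ and $\M$ such that every morphism factors as a member of $\E$ followed by a member of $\M$, and $\E$ and $\M$ give a weak 2-fibration and a weak 2-opfibration that are biequivalent over the base. Apart from containing the identities and being invariant under equivalence, the classes are subject to no other condition. They are orthogonal exactly in the Grandis 2-exact case, and we deduce that \cite[Theorem~3.4]{CJM25} holds with its properness hypothesis deleted (Theorem~\ref{thm:closed}). The redundancy of properness had been observed for 1-categories in \cite[Remark~3.15]{CJM25}.

The main step is Theorem~\ref{thm:key}: the existence of factorizations forces the 2-kernel of every identity to have a retraction. Properness and weak closedness of the 2-ideal both follow from this. So does the fact that the null objects are those whose endomorphisms are all equivalences. Thus the 2-ideal is unique, and both kinds of exactness are properties of a 2-category rather than structure on it. In the last section we show that the theorem of \cite{CJM25} applies to no nontrivial 2-Puppe-exact category of Dupont or relatively exact category of Nakaoka, whereas ours applies to all of them. We also give examples that mark the limits of our results.

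\section{Null structures, 2-kernels, 2-cokernels}\label{sec:null}

Without properness, a biequivalence between quotients and subobjects does not immediately produce a 2-ideal. In this section we therefore work with a more general kind of structure. We prove that the exactness axioms turn it into a weakly closed 2-ideal, and then study when this 2-ideal is closed.

Throughout, $\L$ is a 2-category, and duality refers to reversing 1-cells. We use the axiom of choice, the bicategorical Yoneda lemma and the uniqueness of biadjoints \cite{Str80} freely. For functors $\mathbf A\to\mathbf C\leftarrow\mathbf B$, the symbol $\mathbf A\times_{\mathbf C}\mathbf B$ always denotes the \emph{iso-comma} category. Its objects are triples $(a,b,\varphi)$, with $\varphi$ an isomorphism between the images of $a$ and $b$. A square of categories, commuting up to a given isomorphism, is a \emph{bipullback} if the comparison functor to the iso-comma category is an equivalence. Bipullbacks in $\L$ are defined representably, and they satisfy the usual pasting lemma.

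A functor is \emph{pseudomonic} if it is faithful and every isomorphism between objects in its image lifts to an isomorphism. Equivalently, a projection of its bipullback along itself is an equivalence. Equivalences, faithful functors and pseudomonic functors are stable under bipullback. A morphism $m$ of $\L$ is \emph{faithful}, or \emph{pseudomonic}, if all the functors $\L(T,m)$ are so. The dual notions are \emph{cofaithful} and \emph{pseudoepic}.

The pseudo arrow 2-category $\Arr$ has the morphisms of $\L$ as objects. For $x\colon X\to A$ and $y\colon Y\to B$,
\[
\Arr(x,y)=\L(X,Y)\times_{\L(X,B)}\L(A,B).
\]
We call its morphisms \emph{squares}, and write $\dom,\cod\colon\Arr\to\L$ for the projections. The functor $\dom\colon\Arr(\id_T,y)\to\L(T,Y)$ is an equivalence, under which $\cod$ corresponds to $\L(T,y)$. If $\sigma\colon x\to y$ is a bipullback square, then by the pasting lemma the functor
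\begin{equation}\label{eq:cart}
\Arr(w,x)\longrightarrow \L(\cod w,A)\times_{\L(\cod w,B)}\Arr(w,y)
\end{equation}
induced by $\sigma$ is an equivalence for every $w$. Conversely, if \eqref{eq:cart} is an equivalence whenever $w$ is an identity, then $\sigma$ is a bipullback.

\begin{definition}
A \emph{null structure} $\N=(N,\nu)$ on $\L$ consists of a pseudofunctor $N\colon\L^{\mathrm{op}}\times\L\to\Cat$ and a pseudonatural transformation $\nu\colon N\Rightarrow\L(-,-)$. We write $b\cdot n\cdot a$ for $N(a,b)(n)$. Two null structures are \emph{equivalent} if there is a pseudonatural equivalence between them that commutes with $\nu$ up to an invertible modification.

A morphism is \emph{essentially null} if it is isomorphic to some $\nu(n)$, and an object is \emph{null} if its identity is essentially null.
\end{definition}

\begin{remark}
A \emph{2-ideal} \cite[Definition~2.2]{CJM25} is a null structure for which $N$ is normal and the components of $\nu$ are faithful and injective on objects. The objects and morphisms of $N(A,B)$ are then called null morphisms and null 2-cells. An invertible null 2-cell is an isomorphism in $N(A,B)$. General null structures are a 2-dimensional version of the structures of nullhomotopies that go back to Grandis; see \cite{MMV23}, where these are compared with ideals and with copointed endofunctors.
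\end{remark}

\begin{definition}\label{def:kernel}
A \emph{2-kernel} of $f\colon A\to B$ is a morphism $k\colon K\to A$, together with $n\in N(K,B)$ and $\alpha\colon fk\cong\nu(n)$, such that for every $T$ the induced functor
\[
\L(T,K)\longrightarrow\L(T,A)\times_{\L(T,B)}N(T,B),\qquad u\longmapsto(ku,\;n\cdot u,\;\alpha u)
\]
is an equivalence. The notion of \emph{2-cokernel} is dual. An \emph{exact pair} is a pair $(k,c)$ of composable morphisms, together with $n$ and $\alpha\colon ck\cong\nu(n)$ that exhibit both $k$ as a 2-kernel of $c$ and $c$ as a 2-cokernel of $k$.
\end{definition}

\begin{remark}\label{rem:basic}
For a 2-ideal, the two clauses of \cite[Definition~2.10]{CJM25} express essential surjectivity and full faithfulness of this functor, so the two definitions agree. As usual, 2-kernels and 2-cokernels are unique up to equivalence, and they are the same for equivalent null structures. The following facts and their duals are immediate.
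\begin{enuma}
\item A composite with an essentially null factor is essentially null.
\item An essentially null morphism with codomain $A$ factors, up to isomorphism, through every 2-kernel with codomain $A$.
\item If $k$ is a 2-kernel, then $\L(T,k)$ is a bipullback of a component of $\nu$. So if the components of $\nu$ are faithful, or pseudomonic, then so is every 2-kernel.
\end{enuma}
\end{remark}

We consider three axioms on a null structure.
\begin{enumerate}[label=(G\arabic*)]
\item Every morphism has a 2-kernel and a 2-cokernel.
\item If $k$ is a 2-kernel and $(c,n,\alpha)$ is a 2-cokernel of $k$, then $n$ and $\alpha$ make $(k,c)$ an exact pair; and dually.
\item Every morphism is isomorphic to $me$, with $e$ a 2-cokernel and $m$ a 2-kernel.
\end{enumerate}

Next we recall the closedness conditions of \cite{CJM25}. Let $\N$ be a 2-ideal satisfying (G1). A morphism $k\colon K\to A$ induces, for every $D$, a faithful functor
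\begin{equation}\label{eq:phi}
N(D,K)\longrightarrow\L(D,K)\times_{\L(D,A)}N(D,A),\qquad n\longmapsto(\nu(n),\,k\cdot n,\,\cong).
\end{equation}
The morphism $k$ \emph{reflects null morphisms} if these functors are essentially surjective, and \emph{reflects null 2-cells} if they are full; this restates \cite[Definition~2.19]{CJM25}. The 2-ideal is \emph{closed} if all 2-kernels have both properties and all 2-cokernels have the dual ones. It is \emph{weakly closed} if all 2-kernels reflect null 2-cells, all 2-cokernels have the dual property, and the following holds:
\begin{enumerate}[label=(W)]
\item every $n\in N(A,B)$ is isomorphic in $N(A,B)$ to $y\cdot z\cdot x$, for some $x\colon A\to Z$, $y\colon Z\to B$ and $z\in N(Z,Z)$ with $\nu(z)\cong\id_Z$.
\end{enumerate}
In \cite[Definition~4.6]{CJM25}, (W) is replaced by weak reflection of null morphisms by 2-kernels and its dual. These are equivalent to (W) by \cite[Proposition~2.24]{CJM25}. Condition (ii) of that proposition is (W), since the 2-cell $\gamma$ appearing there determines, and is determined by, the isomorphism $n\cong y\cdot z\cdot x$.

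\begin{definition}[{\cite[Definitions~3.6 and~4.12]{CJM25}}]
The 2-category $\L$ is \emph{Grandis 2-exact} if it has a closed 2-ideal satisfying (G1)--(G3), and \emph{weakly Grandis 2-exact} if it has a weakly closed one. It is \emph{(weakly) Puppe 2-exact} if it has a bizero object and the 2-ideal can be taken to be the associated 2-ideal $(0)$, for which every $N(A,B)$ is equivalent to the terminal category.
\end{definition}

We now give a convenient presentation of null structures. Let $\eps\colon\L\to\Arr$ be a pseudofunctor with $\cod\eps=\Id$. This amounts to a pseudofunctor $R\colon\L\to\L$ and a pseudonatural transformation with components $\eps_B\colon RB\to B$. We write $\eps_t\colon\eps_B\to\eps_{B'}$ for the square assigned to $t\colon B\to B'$. We obtain a null structure $\N^\eps$ by setting
\[
N(A,B)=\L(A,RB),\qquad b\cdot u\cdot a=(Rb)ua,\qquad \nu(u)=\eps_Bu.
\]
Call a square $\sigma\colon g\to\eps_Q$ \emph{universal} if, for every $T$, the functor
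\[
\L(Q,T)\longrightarrow\Arr(g,\eps_T),\qquad t\longmapsto\eps_t\sigma
\]
is an equivalence.

\begin{lemma}\label{lem:rep}
A null structure for which every identity has a 2-kernel is equivalent to some $\N^\eps$. With respect to $\N^\eps$:
\begin{enuma}
\item a 2-kernel of $f\colon A\to B$ is a bipullback square $\sigma\colon k\to\eps_B$ with $\cod\sigma=f$; in particular $\eps_B$ is a 2-kernel of $\id_B$;
\item a 2-cokernel of $g$ is a universal square $\sigma\colon g\to\eps_Q$, with underlying morphism $\cod\sigma$;
\item an exact pair is a universal bipullback square.
\end{enuma}
\end{lemma}
\begin{proof}
The projection $\L(T,B)\times_{\L(T,B)}N(T,B)\to N(T,B)$ is an equivalence. So a 2-kernel of $\id_B$ gives a birepresentation $\L(-,RB)\simeq N(-,B)$. By the Yoneda lemma, $R$ extends to a pseudofunctor making these equivalences pseudonatural in $B$, and $\nu$ is then induced by a pseudonatural transformation $R\Rightarrow\Id$. For $g\colon W\to A$, the category $\L(A,T)\times_{\L(W,T)}\L(W,RT)$ is $\Arr(g,\eps_T)$. Hence (a), (b) and (c) restate Definition~\ref{def:kernel}.
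\end{proof}

Whenever identities have 2-kernels, we shall assume that $\N=\N^\eps$. We dualize only statements about $\N$, whose definition is self-dual, and never this presentation.

\begin{definition}
A null structure is \emph{unital} if every identity is the first member of an exact pair and the second member of an exact pair.
\end{definition}

\begin{lemma}\label{lem:unital}
A null structure satisfying \textup{(G1)} and \textup{(G2)} is unital.
\end{lemma}
\begin{proof}
Let $\sigma\colon\eps_B\to\eps_Q$ be a 2-cokernel of $\eps_B$, and put $c=\cod\sigma$. By universality there is $r\colon Q\to B$ with $\eps_r\sigma\cong\id$, and applying $\cod$ gives $rc\cong\id_B$. Since $\eps_B$ is a 2-kernel, $\sigma$ is a bipullback by (G2). So \eqref{eq:cart} gives a square $w\colon\eps_B\to\eps_B$ with $\sigma w\cong\eps_c$. Then
\[
w\cong\eps_r\sigma w\cong\eps_r\eps_c\cong\eps_{rc}\cong\id,
\]
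so $\sigma\cong\eps_c$. Hence $\eps_{cr}\sigma\cong\eps_c\cong\sigma$, and universality gives $cr\cong\id_Q$. Thus $r$ is an equivalence, and the identity square on $\eps_B$, being isomorphic to $\eps_r\sigma$, is universal. It is also a bipullback, so $(\eps_B,\id_B)$ is an exact pair. The other half is dual.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\N$ be unital and let $m\colon X\to A$ be a 2-kernel.
\begin{enuma}
\item If $x,x'\colon RB\to X$ and $h\colon B\to A$ satisfy $mx\cong h\eps_B\cong mx'$, then $x\cong x'$.
\item If $Z$ is a null object, then $\L(Z,m)\colon\L(Z,X)\to\L(Z,A)$ is an equivalence.
\end{enuma}
\end{lemma}
\begin{proof}
There is a universal bipullback square $\sigma\colon k\to\eps_B$ with $\cod\sigma=\id_B$. Being a bipullback along an identity, $\sigma$ is an equivalence in $\Arr$. So $t\mapsto\eps_t$ is an equivalence $\L(B,T)\to\Arr(\eps_B,\eps_T)$, and hence so is its retraction $\cod$. Since $m$ is a bipullback of some $\eps_T$, \eqref{eq:cart} shows that
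\begin{equation}\label{eq:lift}
\cod\colon\Arr(\eps_B,m)\longrightarrow\L(B,A)
\end{equation}
is a bipullback of an equivalence, and so is an equivalence.

In (a), $x$ and $x'$ are the domain components of two squares $\eps_B\to m$ with the same image under \eqref{eq:lift}. These squares are isomorphic, so $x\cong x'$.

For (b), choose $s$ with $\eps_Zs\cong\id_Z$. Applying (a) to the 2-kernel $\eps_Z$, with $h=\id_Z$, gives $s\eps_Z\cong\id_{RZ}$. So $\eps_Z$ is an equivalence, as in Kelly's argument for well-pointed endofunctors \cite{Kel80}. We may therefore replace $\eps_Z$ by $\id_Z$ in \eqref{eq:lift}, which then becomes $\L(Z,m)$.
\end{proof}

The next theorem is what allows us to dispense with properness.

\begin{theorem}\label{thm:key}
Let $\N$ be a unital null structure satisfying \textup{(G3)}. For every $B$ there is a morphism $\rho_B\colon B\to RB$ with $\rho_B\eps_B\cong\id_{RB}$. Consequently $RB$ is a null object, the components of $\nu$ are faithful, 2-kernels are faithful, and 2-cokernels are cofaithful.
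\end{theorem}
\begin{proof}
Every object is the domain of an essentially null morphism, namely a 2-cokernel of its identity. Choose essentially null morphisms $n_1\colon B\to B_1$ and $n_2\colon B_1\to B_2$, and use (G3) to write $n_2n_1\eps_B\cong me$. Since $n_2$ and $\eps_B$ are essentially null, Remark~\ref{rem:basic}(b) and its dual give morphisms $j$ and $t$ with
\[
n_2\cong mj,\qquad \eps_B\cong te.
\]
The situation is shown below.
\[
\begin{tikzcd}[row sep=large,column sep=large]
RB\arrow[r,"\eps_B"]\arrow[drr,"e"',bend right=15] & B\arrow[r,"n_1"] & B_1\arrow[r,"n_2"]\arrow[d,dashed,"j"] & B_2\\
&& I\arrow[ul,dashed,"t"']\arrow[ur,"m"']
\end{tikzcd}
\]
Both $me$ and $m(jn_1\eps_B)$ are isomorphic to $(n_2n_1)\eps_B$. So $e\cong jn_1\eps_B$ by Lemma~\ref{lem:lift}(a), and therefore
\[
\eps_B\cong te\cong(tjn_1)\,\eps_B.
\]
The endomorphism $tjn_1$ of $B$ is essentially null because $n_1$ is. It is thus isomorphic to $\eps_B\rho_B$ for some $\rho_B\colon B\to RB$, and we get $\eps_B\cong\eps_B(\rho_B\eps_B)$. A second application of Lemma~\ref{lem:lift}(a), now to the 2-kernel $\eps_B$ with $h=\id_B$, gives $\rho_B\eps_B\cong\id_{RB}$.

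As $\eps_B$ is essentially null, so is $\id_{RB}$. The components $\L(A,\eps_B)$ of $\nu$ have retractions up to isomorphism, so they are faithful. The last two claims follow from Remark~\ref{rem:basic}(c) and its dual.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $\N$ be a unital null structure satisfying \textup{(G3)}.
\begin{enuma}
\item Every morphism between null objects is an equivalence.
\item An object is null if and only if all its endomorphisms are equivalences.
\item Every unital null structure on $\L$ satisfying \textup{(G3)} is equivalent to $\N$.
\end{enuma}
\end{theorem}
\begin{proof}
We prove (a). Let $f\colon Z\to Z'$ be a morphism between null objects, and write $f\cong me$ as in (G3). By Lemma~\ref{lem:lift}(b) and its dual, the functors $\L(Y,m)$ and $\L(e,Y)$ are equivalences for $Y=Z$ and $Y=Z'$. So there are $s$ and $r$ with $ms\cong\id_{Z'}$ and $re\cong\id_Z$. From $m(sme)\cong me$ we get $sme\cong e$, and from $(mer)e\cong me$ we get $mer\cong m$. Hence
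\[
(rs)f\cong rsme\cong re\cong\id_Z,\qquad f(rs)\cong mers\cong ms\cong\id_{Z'}.
\]

One half of (b) follows from (a). Conversely, if the essentially null endomorphism $\eps_B\rho_B$ is an equivalence, then $\id_B$ is essentially null.

We prove (c). By Theorem~\ref{thm:key}, $R$ takes values in null objects. By Lemma~\ref{lem:lift}(b), $\L(Z,\eps_B)$ is an equivalence for every null $Z$. So $R$ is right biadjoint, with counit $\eps$, to the inclusion of the full sub-2-category of null objects. By (b), this sub-2-category does not depend on $\N$. Hence $(R,\eps)$, and with it $\N^\eps$, is determined up to equivalence.
\end{proof}

\begin{proposition}\label{prop:weaklyclosed}
A null structure satisfying \textup{(G1)--(G3)} is equivalent to a 2-ideal. A 2-ideal satisfying \textup{(G1)--(G3)} is weakly closed.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:unital}, the two preceding theorems apply. The components of $\nu$ have retractions up to isomorphism, so they are faithful and send non-isomorphic objects to non-isomorphic objects. Choose a skeleton of each $N(A,B)$ and transport the structure of $N$ to the skeleta, letting identities act as identity functors. The restriction of $\nu$ is injective on objects, so the result is a 2-ideal equivalent to $\N$.

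Condition (W) and fullness of \eqref{eq:phi} are invariant under equivalence of null structures, so we may check them for $\N^\eps$. Since $RB$ is null, there is $z\colon RB\to RRB$ with $\eps_{RB}z\cong\id$. By pseudonaturality $\eps_B\,R(\eps_B)\,z\cong\eps_B\eps_{RB}z\cong\eps_B$, and composing with $\rho_B$ gives $R(\eps_B)z\cong\id$. Thus every $u\colon A\to RB$ is isomorphic to $R(\eps_B)zu=\eps_B\cdot z\cdot u$. This is (W).

Let $k\colon K\to A$ be a 2-kernel. The morphism $Rk$ is an equivalence by Theorem~\ref{thm:unique}(a), so $n\mapsto k\cdot n$ is an equivalence $N(D,K)\to N(D,A)$. A morphism between the images of $n$ and $n'$ under \eqref{eq:phi} is a compatible pair $\mu\colon\nu(n)\Rightarrow\nu(n')$, $\theta\colon k\cdot n\to k\cdot n'$. Write $\theta=k\cdot\theta_0$. Compatibility then says that $k\mu=k\,\nu(\theta_0)$, and $k$ is faithful, so $\mu=\nu(\theta_0)$. Hence \eqref{eq:phi} is full. The assertion for 2-cokernels is dual.
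\end{proof}

We end this section with the relation between closedness and orthogonality. Write $e\perp m$ if the functor $\L(\cod e,\dom m)\to\Arr(e,m)$, $d\mapsto(de,md,\id)$, is an equivalence. By the pasting lemma, $e\perp m$ implies $e\perp m'$ for every bipullback $m'$ of $m$; and if $e\perp m$ and $e\perp ms$, then $e\perp s$. A \emph{factorization system} \cite{DV03} is a pair $(\E,\M)$ of classes that contain the equivalences and are closed under isomorphism and under composition with equivalences, such that $\E\perp\M$ and every morphism is isomorphic to $me$ with $e\in\E$ and $m\in\M$. It is \emph{$(1,1)$-proper} if the members of $\M$ are faithful and those of $\E$ are cofaithful.

\begin{remark}\label{rem:fs}
Suppose that $\E\perp\M$, that every morphism factors as above, that both classes are closed under isomorphism, and that $\M$ is closed under precomposition and $\E$ under postcomposition with equivalences. If $\E\perp f$ and $f\cong me$, then $e\perp e$, so $e$ is an equivalence and $f\in\M$. Thus $\M=\E^\perp$, and dually $\E={}^\perp\M$. It follows that $(\E,\M)$ is a factorization system, and that $m\in\M$ and $ms\in\M$ imply $s\in\M$.
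\end{remark}

\begin{lemma}\label{lem:closedorth}
A 2-ideal satisfying \textup{(G1)} is closed if and only if $e\perp m$ for every 2-cokernel $e$ and every 2-kernel $m$.
\end{lemma}
\begin{proof}
For $e\colon A\to Q$, the functor dual to \eqref{eq:phi} is $\L(Q,RT)\to\Arr(e,\eps_T)$. So $e$ has the two dual reflection properties if and only if $e\perp\eps_T$ for all $T$. By Lemma~\ref{lem:rep}(a), this holds if and only if $e\perp m$ for all 2-kernels $m$. The same argument applies dually.
\end{proof}

\begin{lemma}\label{lem:pseudoorth}
Let $\N$ be a unital null structure satisfying \textup{(G3)}. If the components of $\nu$ are pseudomonic, then $e\perp m$ for every 2-cokernel $e$ and every 2-kernel $m$.
\end{lemma}
\begin{proof}
It suffices to treat $m=\eps_T$; put $\rho=\rho_T$. The 2-cokernel $e$ is pseudoepic by the dual of Remark~\ref{rem:basic}(c). The functor $d\mapsto(de,md,\id)$ is faithful because $m$ is.

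To see that it is full, take $\mu\colon de\Rightarrow d'e$ and $\theta\colon md\Rightarrow md'$ with $m\mu=\theta e$. Let $\theta_0\colon d\Rightarrow d'$ be $\rho\theta$ conjugated by the isomorphism $\rho m\cong\id$. Then $\theta_0e=\mu$, so $(m\theta_0)e=\theta e$. As $e$ is cofaithful, $m\theta_0=\theta$.

Finally, take a square $(u,h,\varphi\colon mu\cong he)$. Put $d=\rho h$, and let $\psi\colon de\cong\rho mu\cong u$ be the induced isomorphism. Since $e$ is pseudoepic, $\varphi\circ m\psi\colon mde\cong he$ equals $\chi e$ for some $\chi\colon md\cong h$. Then $(\psi,\chi)$ is an isomorphism from $(de,md,\id)$ to the given square.
\end{proof}

\begin{proposition}\label{prop:closed}
Let $\N$ be a closed 2-ideal satisfying \textup{(G1)} and \textup{(G3)}. Then the 2-cokernels and 2-kernels form a factorization system, the components of $\nu$ are pseudomonic, and \textup{(G2)} holds.
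\end{proposition}
\begin{proof}
The first claim follows from Lemma~\ref{lem:closedorth} and Remark~\ref{rem:fs}.

A 2-kernel $m$ reflects null morphisms. Applying this to the identity of its domain, we see that if $m$ is essentially null then its domain is null. In particular $RB$ is null.

Now let $m\colon X\to Z$ be a 2-kernel with $Z$ null. Then $m$ is essentially null, so $X$ is null. By Remark~\ref{rem:basic}(b), there is $s$ with $ms\cong\id_Z$. By Remark~\ref{rem:fs}, $s$ is a 2-kernel. Its codomain is null, so $s$ in turn has a section up to isomorphism. Hence $s$ and $m$ are equivalences.

This applies to the 2-kernel of $\eps_B$, which is a projection of the bipullback of $\eps_B$ along itself. So $\eps_B$ is pseudomonic, and the components of $\nu$ are pseudomonic. By Remark~\ref{rem:basic}(c), so are all 2-kernels.

To prove (G2), let $m$ be a 2-kernel of $f$, let $\sigma\colon m\to\eps_Q$ be a 2-cokernel of $m$, and let $\sigma'\colon k\to\eps_Q$ be a 2-kernel of $c=\cod\sigma$. By \eqref{eq:cart} there is a square $u\colon m\to k$ with $\cod u\cong\id$ and $\sigma'u\cong\sigma$. Since $fm$ is essentially null, $f$ factors through $c$, so $fk$ is essentially null. This gives a square $v\colon k\to m$ with $\cod v=\id$. As $m$ and $k$ are pseudomonic, $vu$ and $uv$ are isomorphic to identity squares. So $u$ is an equivalence, and $\sigma$ is a bipullback. The other half of (G2) is dual.
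\end{proof}

\section{Weakly Grandis exact 2-categories}\label{sec:main}

In this section we translate biequivalences between quotients and subobjects into null structures. Combined with the results of Section~\ref{sec:null}, this yields the fibrational characterizations of both kinds of exactness.

Let $P\colon\mathfrak K\to\L$ be a 2-functor. A morphism $\varphi\colon X\to Y$ of $\mathfrak K$ is \emph{2-cartesian} if, for every $W$, the induced functor
\[
\mathfrak K(W,X)\longrightarrow\L(PW,PX)\times_{\L(PW,PY)}\mathfrak K(W,Y)
\]
is an equivalence (see \cite{Buc14}). Following \cite[Definition~3.2]{CJM25}, $P$ is a \emph{weak 2-fibration} if it is locally an isofibration and every morphism with codomain $PY$ has a 2-cartesian lifting with codomain $Y$. \emph{Weak 2-opfibrations} are dual.

\begin{definition}
A \emph{replete pair} $(\E,\M)$ consists of two classes of morphisms of $\L$ that contain the identities and are closed under isomorphism, with $\M$ closed under precomposition and $\E$ under postcomposition with equivalences. It is a \emph{factorizing pair} if, in addition, every morphism is isomorphic to $me$ with $e\in\E$ and $m\in\M$.

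Let $\Esq$ and $\Msq$ be the full sub-2-categories of $\Arr$ on $\E$ and $\M$. A \emph{biequivalence over $\L$} between $\dom\colon\Esq\to\L$ and $\cod\colon\Msq\to\L$ consists of pseudofunctors $K\colon\Esq\to\Msq$ and $C\colon\Msq\to\Esq$ with $\cod K=\dom$ and $\dom C=\cod$, together with pseudonatural equivalences $\Id\simeq KC$ and $CK\simeq\Id$ lying over identities.

A null structure \emph{matches} $(\E,\M)$ if every $m\in\M$ occurs in an exact pair $(m,e)$ with $e\in\E$, and every $e\in\E$ occurs in an exact pair $(m,e)$ with $m\in\M$.
\end{definition}

\begin{remark}\label{rem:fib}
Both $\dom\colon\Esq\to\L$ and $\cod\colon\Msq\to\L$ are locally isofibrations, since an invertible 2-cell can be pasted onto a square. Since $\M$ contains the identities, \eqref{eq:cart} shows that the 2-cartesian morphisms for $\cod\colon\Msq\to\L$ are exactly the bipullback squares in $\Msq$. A biequivalence over $\L$ preserves 2-cartesian and 2-cocartesian morphisms, and reaches every object up to an equivalence over an identity. So if one of the two 2-functors is a weak 2-fibration, or a weak 2-opfibration, then a biequivalence over $\L$ makes the other one so too.

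A null structure that matches a replete pair is unital, and then $\eps_B\in\M$ for all $B$.
\end{remark}

The two constructions in the next proof are adapted from the proof of \cite[Theorem~3.4]{CJM25}. We give them in a form that uses neither properness nor orthogonality.

\begin{proposition}\label{prop:match}
For a replete pair $(\E,\M)$, the following conditions are equivalent:
\begin{enum}
\item there is a biequivalence over $\L$ between $\dom\colon\Esq\to\L$ and $\cod\colon\Msq\to\L$;
\item there is a null structure that matches $(\E,\M)$.
\end{enum}
In this case $K$ and $C$ can be chosen normal.
\end{proposition}
\begin{proof}
We prove (i)$\Rightarrow$(ii). Let $\iota\colon\L\to\Esq$ be the 2-functor $B\mapsto\id_B$, and put $\eps=K\iota$. Then $\cod\eps=\Id$, so we have the null structure $\N^\eps$.

For $e\colon A\to Q$ in $\E$, let $\pi_e\colon e\to\id_Q$ be the strictly commuting square with components $e$ and $\id_Q$. For every $x$,
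\[
\Arr(x,e)\simeq\L(\dom x,A)\times_{\L(\dom x,Q)}\Arr(x,\id_Q),
\]
because $\Arr(x,\id_Q)\simeq\L(\cod x,Q)$. So $\pi_e$ is 2-cartesian for $\dom$. By Remark~\ref{rem:fib},
\[
\sigma_e=K(\pi_e)\colon Ke\longrightarrow\eps_Q
\]
is a bipullback square, and $\cod\sigma_e=e$.

The functor $\L(Q,T)\to\Esq(e,\id_T)$, $t\mapsto\iota(t)\pi_e$, is an equivalence, being a section of the equivalence $\cod$. Its composite with the equivalence $K\colon\Esq(e,\id_T)\to\Msq(Ke,\eps_T)$ is isomorphic to $t\mapsto\eps_t\sigma_e$. So $\sigma_e$ is universal, and $(Ke,e)$ is an exact pair. For $m\in\M$, composing $\sigma_{Cm}$ with the equivalence $m\to KCm$ shows that $(m,Cm)$ is an exact pair.

We prove (ii)$\Rightarrow$(i). Let $\Xsq$ be the 2-category whose objects are the universal bipullback squares $\sigma\colon m\to\eps_Q$ with $m\in\M$ and $e=\cod\sigma\in\E$, and whose hom-categories are
\[
\Xsq(\sigma,\sigma')=\Arr(m,m')\times_{\Arr(m,\eps_{Q'})}\L(Q,Q').
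\]
A morphism is thus a triple $(u,t,\theta\colon\sigma'u\cong\eps_t\sigma)$. Morphisms compose by pasting with the compositors of $\eps$. There are 2-functors $p\colon\Xsq\to\Msq$ and $q\colon\Xsq\to\Esq$ given by
\[
p(\sigma)=m,\quad p(u,t,\theta)=u,\qquad q(\sigma)=e,\quad q(u,t,\theta)=(\cod u,t,\cod\theta).
\]
They satisfy $\cod p=\dom q$, and they are surjective on objects by (ii).

Since $\sigma$ is universal, $p$ is locally a bipullback of an equivalence, hence locally an equivalence. Since $\sigma'$ is a bipullback, \eqref{eq:cart} and the pasting lemma show that $q$ is locally the equivalence
\[
\Xsq(\sigma,\sigma')\simeq\L(A,A')\times_{\L(A,Q')}\L(Q,Q')=\Arr(e,e'),
\]
where $A=\dom e$ and $A'=\dom e'$. Both $p$ and $q$ are locally isofibrations: we can replace $u$ and $t$ by isomorphic morphisms and adjust $\theta$, and $\cod$ is locally an isofibration. So both are locally surjective on objects.

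Choose lifts along $p$ of all objects and morphisms, with identities lifted to identities. By local full faithfulness they extend uniquely to a normal pseudofunctor $\bar p$ with $p\bar p=\Id$. In the same way, lifts of identity morphisms assemble into a pseudonatural equivalence $\bar pp\simeq\Id$ that $p$ sends to the identity. Do the same for $q$. Then $K=p\bar q$ and $C=q\bar p$ are normal and form a biequivalence over $\L$.
\end{proof}

\begin{proposition}\label{prop:fib}
Let $\N$ be a null structure that matches a replete pair $(\E,\M)$. The following conditions are equivalent:
\begin{enum}
\item $\dom\colon\Esq\to\L$ is a weak 2-fibration and $\cod\colon\Msq\to\L$ is a weak 2-opfibration;
\item $\N$ satisfies \textup{(G1)} and \textup{(G2)}, $\E$ is the class of all 2-cokernels, and $\M$ is the class of all 2-kernels.
\end{enum}
In this case each of the two 2-functors is both a weak 2-fibration and a weak 2-opfibration.
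\end{proposition}
\begin{proof}
We prove (i)$\Rightarrow$(ii). Given $g\colon W\to A$, let $\psi\colon\id_W\to m$ be a 2-cocartesian lifting of $g$ in $\Msq$. It consists of a morphism $w$ and an isomorphism $mw\cong g$. These also form a square $\psi'\colon g\to m$ with $\cod\psi'=\id_A$. As $\psi$ is 2-cocartesian and $\eps_T\in\M$, the composite
\[
\Arr(m,\eps_T)\longrightarrow\L(A,T)\times_{\L(W,T)}\Arr(\id_W,\eps_T)\simeq\Arr(g,\eps_T)
\]
is an equivalence. This composite is precomposition with $\psi'$. Take a universal square $\sigma\colon m\to\eps_Q$ with $\cod\sigma\in\E$. Then $\sigma\psi'$ is universal too, so $g$ has a 2-cokernel in $\E$. Dually, every morphism has a 2-kernel in $\M$.

By repleteness, $\E$ and $\M$ consist of all the 2-cokernels and all the 2-kernels. Every 2-kernel, being in $\M$, forms an exact pair with one of its 2-cokernels, and hence with each of them. Together with its dual, this is (G2).

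We prove (ii)$\Rightarrow$(i) and the last claim. Let $m\in\M$ be a 2-kernel of $f\colon A\to B$, and let $h\colon A'\to A$. By Lemma~\ref{lem:rep}(a) and the pasting lemma, a 2-kernel of $fh$ is a bipullback of $m$ along $h$. It lies in $\M$, so $\cod\colon\Msq\to\L$ is a weak 2-fibration. Dually, $\dom\colon\Esq\to\L$ is a weak 2-opfibration. By Proposition~\ref{prop:match} and Remark~\ref{rem:fib}, each of the two 2-functors has both properties.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{thm:main}
For a 2-category $\L$, the following conditions are equivalent:
\begin{enum}
\item there is a factorizing pair $(\E,\M)$ such that $\dom\colon\Esq\to\L$ is a weak 2-fibration, $\cod\colon\Msq\to\L$ is a weak 2-opfibration, and there is a biequivalence over $\L$
\[
\begin{tikzcd}
\Esq\arrow[rr,bend left=14,"K"]\arrow[rr,phantom,"\simeq"]\arrow[dr,"\dom"'] && \Msq\arrow[ll,bend left=14,"C"]\arrow[dl,"\cod"]\\
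&\L
\end{tikzcd}
\]
\item $\L$ has a null structure satisfying \textup{(G1)--(G3)};
\item $\L$ is weakly Grandis 2-exact.
\end{enum}
In this case the null structure in \textup{(ii)} is unique up to equivalence. The pair in \textup{(i)} is also unique: it consists of the 2-cokernels, which are cofaithful, and the 2-kernels, which are faithful. Moreover, $K$ and $C$ can be chosen normal.
\end{theorem}
\begin{proof}
We prove (i)$\Rightarrow$(ii). By Proposition~\ref{prop:match}, some null structure matches $(\E,\M)$. By Proposition~\ref{prop:fib}, it satisfies (G1) and (G2), and $\E$ and $\M$ are its 2-cokernels and 2-kernels. The pair is factorizing, so (G3) holds.

We prove (ii)$\Rightarrow$(i). Let $\E$ and $\M$ be the classes of all 2-cokernels and all 2-kernels. They contain the identities by Lemma~\ref{lem:unital}, so they form a factorizing pair by (G3). The null structure matches this pair by (G1) and (G2). Now apply Propositions~\ref{prop:match} and~\ref{prop:fib}.

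The implication (ii)$\Rightarrow$(iii) is Proposition~\ref{prop:weaklyclosed}, and (iii)$\Rightarrow$(ii) is trivial. The final claims follow from Lemma~\ref{lem:unital}, Theorems~\ref{thm:key} and~\ref{thm:unique}(c), and Proposition~\ref{prop:match}.
\end{proof}

Requiring the pair to be orthogonal gives a strengthening of \cite[Theorem~3.4]{CJM25}. That theorem is the equivalence of (i) and (iv) below, under the additional hypothesis in (i) that $(\E,\M)$ is $(1,1)$-proper.

\begin{theorem}\label{thm:closed}
For a 2-category $\L$, the following conditions are equivalent:
\begin{enum}
\item there is a factorization system $(\E,\M)$ and a biequivalence over $\L$ between $\dom\colon\Esq\to\L$ and $\cod\colon\Msq\to\L$;
\item $\L$ is weakly Grandis 2-exact, and every morphism that is both a 2-kernel and a 2-cokernel is an equivalence;
\item $\L$ is weakly Grandis 2-exact, and the components of $\nu$ are pseudomonic;
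\item $\L$ is Grandis 2-exact;
\item $\L$ has a closed 2-ideal satisfying \textup{(G1)} and \textup{(G3)}.
\end{enum}
For a factorization system as in \textup{(i)}, the members of $\M$ are pseudomonic and those of $\E$ are pseudoepic. In particular, it is $(1,1)$-proper.
\end{theorem}
\begin{proof}
We prove (i)$\Rightarrow$(ii). For any factorization system, $\dom\colon\Esq\to\L$ is a weak 2-fibration and $\cod\colon\Msq\to\L$ is a weak 2-opfibration \cite[Theorem~3.3]{CJM25}. By Theorem~\ref{thm:main}, $\L$ is weakly Grandis 2-exact, with 2-cokernels $\E$ and 2-kernels $\M$. A morphism in $\E\cap\M$ is orthogonal to itself, so it is an equivalence.

We prove (ii)$\Rightarrow$(iii). Let $k\colon P\to RB$ be a 2-kernel of $\eps_B$, and let $c\colon P\to P'$ be a 2-cokernel of $\id_P$. By Theorem~\ref{thm:key} and its dual, $RB$ and $P'$ are null. So $k$ is essentially null, and $k\cong tc$ for some $t\colon P'\to RB$. By Theorem~\ref{thm:unique}(a), $t$ is an equivalence. Thus $k$ is a 2-cokernel as well as a 2-kernel, hence an equivalence. Since $k$ is a projection of the bipullback of $\eps_B$ along itself, $\eps_B$ is pseudomonic.

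The implication (iii)$\Rightarrow$(iv) follows from Lemmas~\ref{lem:unital}, \ref{lem:pseudoorth} and~\ref{lem:closedorth}, and (iv)$\Rightarrow$(v) is trivial.

We prove (v)$\Rightarrow$(i). By Proposition~\ref{prop:closed}, the 2-cokernels and 2-kernels form a factorization system and (G2) holds. So the 2-ideal matches this system, and Proposition~\ref{prop:match} gives the biequivalence.

The last claim follows from (iii) and from Remark~\ref{rem:basic}(c) and its dual.
\end{proof}

The characterization of Puppe 2-exactness in \cite[Corollary~3.5]{CJM25} asks that $K$ and $C$ send identities to morphisms out of and into the bizero object. The next result shows that this requirement is superfluous.

\begin{corollary}\label{cor:pointed}
Let $\L$ have a biinitial or a biterminal object. Then $\L$ is (weakly) Grandis 2-exact if and only if it is (weakly) Puppe 2-exact. A weakly Puppe 2-exact 2-category is Puppe 2-exact if and only if its null morphisms have no automorphisms other than identities.
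\end{corollary}
\begin{proof}
Suppose that $\L$ is weakly Grandis 2-exact and, by duality, that it has a biinitial object $0$. By Theorem~\ref{thm:unique}(b), $0$ is null, and by Theorem~\ref{thm:unique}(a) every null object is equivalent to it. For each $A$, a 2-cokernel $A\to A'$ of $\id_A$ has null codomain. So the dual of Lemma~\ref{lem:lift}(b) gives $\L(A,0)\simeq\L(A',0)\simeq\L(0,0)$, and $0$ is a bizero object.

With respect to $(0)$, the 2-kernel of $\id_B$ is $0\to B$. Thus both $(0)$ and the given 2-ideal are presented by a right biadjoint to the inclusion of the bizero objects, and they are equivalent. This proves the first claim, whose converse implication is trivial. The second claim is Theorem~\ref{thm:closed}(iii), since each $N(A,B)$ is equivalent to the terminal category.
\end{proof}

Properness does not even depend on the fibration hypothesis, and in dimension 1 this hypothesis can be dropped altogether.

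\begin{corollary}\label{cor:nofib}
Let $(\E,\M)$ be a factorizing pair with a biequivalence over $\L$ between $\dom\colon\Esq\to\L$ and $\cod\colon\Msq\to\L$. Then the members of $\M$ are faithful and those of $\E$ are cofaithful. If the members of $\M$ are pseudomonic, then $(\E,\M)$ is a factorization system and $\L$ is Grandis 2-exact. This is always the case when $\L$ is locally discrete.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:match} gives a null structure that matches $(\E,\M)$. It is unital and satisfies (G3), so the first claim follows from Theorem~\ref{thm:key}. If the morphisms $\eps_B\in\M$ are pseudomonic, then Lemma~\ref{lem:pseudoorth} and Remark~\ref{rem:fs} show that $(\E,\M)$ is a factorization system, and Theorem~\ref{thm:closed} applies. If $\L$ is locally discrete, each $\eps_B$ is a split monomorphism by Theorem~\ref{thm:key}. It is therefore pseudomonic, and so are its bipullbacks.
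\end{proof}

\section{Comparison with earlier work and counterexamples}

In this section we first compare the scope of Theorem~\ref{thm:main} with that of \cite[Theorem~3.4]{CJM25} on the 2-categories studied by Dupont and Nakaoka. We then show that several natural strengthenings of our results are false.

The 2-Puppe-exact categories of Dupont \cite{Dup08} and the relatively exact categories of Nakaoka \cite{Nak08} are weakly Puppe 2-exact \cite[Theorems~4.19 and~4.21]{CJM25}. They include the 2-category of symmetric categorical groups. We need only the following parts of their definitions. In Dupont's setting, a morphism $f$ is a 2-kernel whenever it is \emph{0-faithful}, that is, whenever $f\alpha=\id$ implies $\alpha=\id$ for automorphisms $\alpha$ of zero morphisms. In Nakaoka's setting, the hom-categories are symmetric categorical groups and every faithful morphism is a 2-kernel.

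\begin{proposition}\label{prop:dupont}
Let $\L$ be 2-Puppe-exact in the sense of Dupont or relatively exact in the sense of Nakaoka. Then $\L$ satisfies condition \textup{(i)} of Theorem~\ref{thm:main}. Unless all its objects are bizero objects, $\L$ is not Grandis 2-exact with respect to any 2-ideal.
\end{proposition}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main}. Suppose that $\L$ is Grandis 2-exact. By Corollary~\ref{cor:pointed}, zero morphisms have no nontrivial automorphisms, so every morphism is 0-faithful. In Nakaoka's setting, all objects of a hom-category have isomorphic automorphism groups, so every morphism is even faithful. In both cases $A\to0$ is a 2-kernel for every $A$, and so it is pseudomonic by Theorem~\ref{thm:closed}. Hence $\id_A$ is isomorphic to a zero morphism, and $A\simeq0$.
\end{proof}

Axiom (G2) is automatic in the presence of a strong bizero object \cite[Section~1]{CJMR26}, and Proposition~\ref{prop:closed} shows that it is redundant in the definition of Grandis 2-exactness. It is known to fail in general pointed 2-categories; see \cite[Remark~4.9]{CJM25}, which refers to an example of Dupont. The following example shows that it can fail even when all the other axioms of weak Puppe 2-exactness hold. It also shows that the fibration hypothesis in Theorem~\ref{thm:main}(i) cannot be omitted.

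\begin{example}\label{ex:V}
Let $V$ be a vector space of finite dimension $d\geq2$ over a field $F$. The objects of the 2-category $\L_V$ are pairs $A=(A_0,A_1)$ of finite-dimensional vector spaces, and its morphisms are pairs $f=(f_0,f_1)$ of linear maps. There are no 2-cells between distinct morphisms. The 2-cells from $f\colon A\to B$ to itself are the linear maps $\alpha\colon A_0\otimes V\to B_1$. Vertical composition is addition, and whiskering is given by $g\alpha h=g_1\alpha(h_0\otimes V)$. The pair $0=(0,0)$ is a bizero object, and we use the 2-ideal $(0)$, which is weakly closed \cite[Proposition~4.8]{CJM25}.

For $f\colon A\to B$, the iso-comma category of Definition~\ref{def:kernel} is a groupoid. Its objects are pairs $(z,\beta)$, where $z\colon T\to A$ satisfies $fz=0$ and $\beta\colon T_0\otimes V\to B_1$. Its morphisms $(z,\beta)\to(z,\beta')$ are the maps $\lambda\colon T_0\otimes V\to A_1$ with $\beta=\beta'+f_1\lambda$. So its set of isomorphism classes is
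\[
\Hom(T_0,\ker f_0)\times\Hom(T_1,\ker f_1)\times\Hom(T_0\otimes V,\coker f_1),
\]
and its automorphism groups are $\Hom(T_0\otimes V,\ker f_1)$. It follows that $f$ has a 2-kernel with domain
\[
\bigl(\ker f_0\oplus(V^*\otimes\coker f_1),\;\ker f_1\bigr).
\]
The morphism to $A$ is the inclusion on $\ker f_0$ and $\ker f_1$, and is zero on the other summand. The structure 2-cell is evaluation followed by a section of $B_1\to\coker f_1$. The analogous computation shows that $f$ has a 2-cokernel with codomain
\[
\bigl(\coker f_0,\;\coker f_1\oplus(\ker f_0\otimes V)\bigr).
\]
So (G1) holds. The formulas also show that every degreewise short exact sequence, with the identity 2-cell, is an exact pair. Taking degreewise images therefore gives (G3).

The 2-kernel of $0\to(0,F)$ is $(F^d,0)\to0$. The 2-cokernel of this morphism is $0\to(0,F^{d^2})$, whose 2-kernel is $(F^{d^3},0)\to0$. Equivalences in $\L_V$ are degreewise isomorphisms and $d^3\neq d$, so (G2) fails. By Corollary~\ref{cor:pointed}, $\L_V$ is not weakly Grandis 2-exact with respect to any 2-ideal.

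On the other hand, the degreewise surjections and the degreewise injections form a factorizing pair that is matched by $(0)$. By Proposition~\ref{prop:match}, the associated 2-functors $\dom$ and $\cod$ are biequivalent over $\L_V$.
\end{example}

The existence of factorizations cannot be omitted either, even if one only wants a weakly closed 2-ideal.

\begin{example}
Consider the category of finitely generated free abelian groups as a locally discrete 2-category, with the ideal of morphisms divisible by $2$. The kernel of $f\colon A\to B$ is the inclusion of $f^{-1}(2B)$, and cokernels exist by the self-duality $\Hom(-,\mathbb Z)$. So (G1) holds, and (G2) holds as it does for every ideal in a 1-category. By Lemma~\ref{lem:unital} and Propositions~\ref{prop:match} and~\ref{prop:fib}, the cokernels and kernels form a replete pair with biequivalent fibrations. But only the zero group is a null object, so (W) fails for $2\colon\mathbb Z\to\mathbb Z$.
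\end{example}

In the setting of \cite{CJMR26,CMV26}, all 2-kernels are fully faithful. Our last example shows that ``pseudomonic'' cannot be improved to ``fully faithful'' in Theorem~\ref{thm:closed}, and that the bizero object of a Puppe 2-exact 2-category need not be strong.

\begin{example}
We make a nonzero abelian category into a 2-category. There are no 2-cells between distinct morphisms, and the 2-cells from $f\colon A\to B$ to itself are the subgroups $U$ of $\Hom(A,B)$. Vertical composition is the sum of subgroups, and whiskering is $U\mapsto gUh$. The zero object is a bizero object, and the only invertible 2-cells are the identities.

The subgroups $U$ of $\Hom(T,A)$ with $fU=0$ correspond to the subgroups of $\Hom(T,\ker f)$. So the 2-kernels for $(0)$ are the ordinary kernels, and dually for 2-cokernels. Hence (G1)--(G3) hold, and the 2-category is Puppe 2-exact by Theorem~\ref{thm:main} and Corollary~\ref{cor:pointed}. For $B\neq0$, however, the subgroup $\Hom(B,B)$ is a non-identity 2-cell from the zero endomorphism of $B$ to itself. So the 2-kernel $0\to B$ is not full, and the bizero object is not strong.
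\end{example}

The diagram below collects the characterizations we have obtained.
\[
\begin{tikzcd}[column sep=small]
\begin{array}{c}\text{factorization system}\\\text{with a biequivalence}\end{array}\arrow[r,Leftrightarrow] &
\begin{array}{c}\text{Grandis}\\\text{2-exact}\end{array}\arrow[r,Leftrightarrow]\arrow[d,Rightarrow] &
\begin{array}{c}\text{closed 2-ideal}\\\text{with (G1), (G3)}\end{array}\\
\begin{array}{c}\text{factorizing pair with}\\\text{biequivalent fibrations}\end{array}\arrow[r,Leftrightarrow]\arrow[d,Rightarrow] &
\begin{array}{c}\text{weakly Grandis}\\\text{2-exact}\end{array}\arrow[r,Leftrightarrow] &
\begin{array}{c}\text{null structure}\\\text{with (G1)--(G3)}\end{array}\arrow[d,Rightarrow]\\
\begin{array}{c}\text{factorizing pair}\\\text{with a biequivalence}\end{array} &&
\begin{array}{c}\text{weakly closed 2-ideal}\\\text{with (G1), (G3)}\end{array}
\end{tikzcd}
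\]
None of the vertical implications can be reversed, by Proposition~\ref{prop:dupont} and Example~\ref{ex:V}.

\end{document}
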